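\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Bundle}{Bundle}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\map}{map}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calr}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The classification of equivariant principal bundles]
{A short proof of the classification of equivariant principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\"uck and Uribe which classifies
$\Gamma$-equivariant principal $G$-bundles with prescribed local representations
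over $\Gamma$-$CW$-complexes. It needs no slice theorem, no cell structure on the
bundle to be classified, and no separate proof of homotopy invariance.
\end{abstract}

\maketitle

\section*{Introduction}

Fix two topological groups $\Gamma$ and $G$. A \emph{$\Gamma$-equivariant principal
$G$-bundle} is a principal $G$-bundle $q\colon P\to X$ on which $\Gamma$ acts by
bundle maps. The isotropy group in $\Gamma\times G$ of a point $e\in P$ is the graph
of a homomorphism $\rho_e\colon\Gamma_{q(e)}\to G$, the \emph{local representation}
at $e$. Let $\calr$ be a family of such homomorphisms, and let $E$ be the
classifying space for the family of their graphs. The main result of L\"uck and
Uribe~\cite[Theorem~11.5]{LU} says that, if $\calr$ satisfies their
\emph{Condition~(H)}, then $E\to E/G$ is the universal bundle with local
representations in $\calr$. We reprove it, under the same hypotheses, as
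Theorem~\ref{the:main}.

The proof in~\cite{LU} first determines the bundles over an equivariant cell. It then
establishes a Slice Theorem, by an inductive construction of neighborhoods,
retractions and homotopies. These results are used to identify bundles with certain
$\Gamma\times G$-$CW$-complexes, and a further induction gives homotopy invariance.
We use two observations instead.

The first is that the cone on an orbit is equivariantly contractible, so that maps
into it extend over all cells. Extending the bump function of one cell gives local
triviality of $E\to E/G$, see Proposition~\ref{pro:local_triviality}. The second is
that for every bundle $P\to X$, over any base, the map $P^K\to X^H$ is a Serre
fibration if $K$ is the graph of a member $H\to G$ of $\calr$, see
Proposition~\ref{pro:fibration}. Applied to $P$, $E$ and $P\times E$, this shows that
\[
(P\times E)/G\longrightarrow X\times E/G
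\]
is a Serre fibration on the relevant fixed point sets. Existence and uniqueness of
classifying maps and homotopy invariance then become three instances of lifting
cell by cell. The last section, which is not needed for the main theorem, recovers
the cell structure on total spaces from the second observation.

For compact Lie groups $\Gamma$ the classification is older, see~\cite{Dieck, Lashof,
LM} and the account in~\cite{Zou}. Among later work, Ronan~\cite{Ronan} simplifies the
covering homotopy theorem for compact Lie groups by treating the bundle projection
as an equivariant fibration. Khan~\cite{Khan} proves the existence of classifying
maps into a different, non-Hausdorff model for spaces covered by tubes, and Sati and
Schreiber~\cite{SS} classify bundles over manifolds for truncated structure groups.
We know of no proof in the generality of~\cite{LU} other than the original one.

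Several of our ingredients have a history. Viewing bundle maps as sections of an
associated bundle is classical, see~\cite[Section~7]{Dold}
and~\cite[Chapter~4]{Husemoller}. Encoding a tube as a map to the cone on an orbit
underlies the join constructions of~\cite{Milnor, Dieck, Khan}, and trading
neighborhood extensions for extensions into a cone is familiar from the theory of
retracts. Proposition~\ref{pro:fibration} is a weak form of the description of fixed
point sets in~\cite[Theorem~12]{LM}, \cite[Appendix~B]{Schwede}
and~\cite[Section~13]{LU}, and the change of gauge in its proof also occurs
in~\cite[Lemma~6.2]{LU}. In~\cite{LU} the fixed point sets are described after the
classification and by means of it. Our point is that the weak form has a direct
proof and implies the classification. No result of~\cite{LU} is used below; its
statements are numbered as in the arXiv version.

As in~\cite{LU}, spaces are compactly generated Hausdorff spaces, and subgroups are
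closed. Products, subspaces and mapping spaces are formed in this category. We use
the exponential law, and the facts that a Hausdorff quotient of a space is compactly
generated and that a product of identifications is an identification,
see~\cite{Steenrod}. Weakly contractible spaces are non-empty, and $I=[0,1]$.

\tableofcontents

\section{Equivariant principal bundles}

Put $\Pi=\Gamma\times G$. We identify a left $\Pi$-action with commuting left $\Gamma$-
and right $G$-actions by the rule $(\gamma,g)\cdot y=\gamma yg^{-1}$.

An open subset $W$ of a topological space is \emph{quasi-regular} if each of its
points has a closed neighborhood contained in $W$. This property passes to
preimages. A quasi-regular open subset of a compactly generated space is compactly
generated~\cite[page~135]{Steenrod}.

\begin{definition}[Bundle]
A \emph{$\Gamma$-equivariant principal $G$-bundle}, or briefly a \emph{bundle}, is a
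$G$-invariant $\Gamma$-map $q\colon P\to X$ from a $\Pi$-space to a $\Gamma$-space such
that $X$ is covered by quasi-regular open sets $W$ for which $q^{-1}(W)$ is
$G$-homeomorphic over $W$ to $W\times G$. An \emph{isomorphism} of bundles over $X$ is
a $\Pi$-homeomorphism covering $\id_X$.
\end{definition}

In this situation $X=P/G$, and the pullback of $q$ along a $\Gamma$-map is a bundle.

\begin{remark}[Maps of bundles]\label{rem:maps}
A $\Pi$-map between bundles which covers the identity is an isomorphism, because it
has the form $(x,g)\mapsto(x,a(x)g)$ in local trivializations. Hence for bundles
$q\colon P\to X$ and $p\colon E\to B$ and a $\Gamma$-map $f\colon X\to B$ we have
$q\cong f^*p$ if and only if $f$ is covered by a $\Pi$-map $P\to E$.
\end{remark}

\begin{lemma}\label{lem:criterion}
Let $P$ be a $\Pi$-space and let $q\colon P\to P/G$ be the projection. Suppose that
$P/G$ is covered by quasi-regular open sets $W$ admitting a $G$-map
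$t\colon q^{-1}(W)\to G$. Then $q$ is a bundle. In particular, this holds if there is
a $\Pi$-map from $P$ to the total space of a bundle.
\end{lemma}

\begin{proof}
The $G$-invariant map $e\mapsto e\,t(e)^{-1}$ induces a section $s\colon W\to P$ of $q$.
A point of $W$ can be separated from any other point of $W$ by means of $s$, and from
any point outside $W$ by quasi-regularity. So $P/G$ is Hausdorff, and hence is a
$\Gamma$-space in our category. The $G$-map $W\times G\to q^{-1}(W)$,
$(w,g)\mapsto s(w)g$, has the inverse $(q,t)$. For the last claim, pull back the sets
$W$ and the maps $t$ given by local trivializations of the target.
\end{proof}

\section{Local representations and Condition (H)}

This section collects the definitions from~\cite{LU} which enter the theorem. For a
subgroup $H\subseteq\Gamma$ let $\hom(H,G)\subseteq\map(H,G)$ be the space of continuous
homomorphisms. An element $\alpha$ of it has the graph
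$K(H,\alpha)=\{(h,\alpha(h))\mid h\in H\}\subseteq\Pi$. We write $g\alpha g^{-1}$ for its
conjugate by $g\in G$, and $C_G(\alpha)$ for its stabilizer under conjugation.

\begin{definition}[Local representations]
Let $q\colon P\to X$ be a bundle. The \emph{local representation} at $e\in P$ is the
homomorphism $\rho_e\colon\Gamma_{q(e)}\to G$ with $\gamma e=e\rho_e(\gamma)$.

A \emph{family of local representations} is a set $\calr$ of pairs $(H,\alpha)$ as
above such that the set $\calf(\calr)$ of their graphs is closed under conjugation in
$\Pi$ and under intersecting two members. We call $q$ an \emph{$\calr$-bundle} if
$(\Gamma_{q(e)},\rho_e)\in\calr$ for all $e\in P$. The set of isomorphism classes of
$\calr$-bundles over $X$ is denoted by $\Bundle_{\Gamma,G,\calr}(X)$.
\end{definition}

The isotropy group $\Pi_e$ is the graph of $\rho_e$. So $q$ is an $\calr$-bundle if and
only if the isotropy groups of $P$ lie in $\calf(\calr)$.

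\begin{definition}[Conditions (S) and (H)]\label{def:H}
A pair $(\Lambda,L)$ of a topological group and a subgroup satisfies
\emph{Condition~(S)} if $\Lambda\to\Lambda/L$ has a section over a quasi-regular open
neighborhood of $1L$, and hence, by translation, of any given point. A family $\calr$
satisfies \emph{Condition~(H)} if for each $(H,\alpha)\in\calr$:
\begin{enumerate}
\item Every element of the path component of $\alpha$ in $\hom(H,G)$ is conjugate
to $\alpha$;
\item Condition (S) holds for $(G,C_G(\alpha))$;
\item Condition (S) holds for $(\Gamma,H)$;
\item The map $G/C_G(\alpha)\to\hom(H,G)$, $gC_G(\alpha)\mapsto g\alpha g^{-1}$, is an
embedding.
\end{enumerate}
\end{definition}

\begin{definition}[Compatibility]
The family $\calr$ is \emph{compatible} with a $\Gamma$-$CW$-complex $X$ if
$(\Gamma_x,\alpha|_{\Gamma_x})\in\calr$ whenever $x\in X$, $(H,\alpha)\in\calr$ and
$\Gamma_x\subseteq H$.
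\end{definition}

From now on $\calr$ is a family of local representations satisfying Condition~(H).

\section{Lifting over equivariant cells}

We need the following textbook facts. A locally trivial map is a Serre
fibration~\cite[Proposition~4.48]{Hatcher}. A Serre fibration has the lifting property
for the pairs $(D^n\times I,\,D^n\times\{0\}\cup S^{n-1}\times I)$. If all its fibers are
weakly contractible, it is a weak equivalence and therefore also has the lifting
property for the pairs $(D^n,S^{n-1})$, $n\ge0$, see~\cite[Section~2.4]{Hovey}. The
equivariant version is equally standard.

\begin{lemma}\label{lem:lifting}
Let $\Lambda$ be a topological group, $X$ a $\Lambda$-$CW$-complex, and $\mu\colon Y\to Z$
a $\Lambda$-map such that $\mu^L\colon Y^L\to Z^L$ is a Serre fibration for every
isotropy group $L$ of $X$.
\begin{enumerate}
\item Given a $\Lambda$-map $X\times I\to Z$, every equivariant lift to $Y$ over
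$X\times\{0\}$ extends to one over $X\times I$;
\item Suppose that all fibers of these maps $\mu^L$ are weakly contractible. Given a
$\Lambda$-map $X\to Z$, every equivariant lift to $Y$ over a subcomplex extends to one
over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Construct the lift by induction over the skeleta. A $\Lambda$-map
$\Lambda/L\times D\to Y$, where $D$ carries the trivial action, is the same as a map
$D\to Y^L$. So each cell poses one of the two lifting problems above for a map $\mu^L$.
\end{proof}

\section{Cones and local triviality}

Write $\cone(Y)=(Y\times I)/(Y\times\{0\})$. The complement of the apex is the open
subspace $Y\times(0,1]$.

\begin{proposition}[Local triviality]\label{pro:local_triviality}
Let $E$ be a $\Pi$-$CW$-complex with isotropy groups in $\calf(\calr)$. Then
$p\colon E\to E/G$ is an $\calr$-bundle over a $\Gamma$-$CW$-complex.
\end{proposition}

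\begin{proof}
Let $e\in E$. It corresponds to an interior point $((\gamma_0,g_0)K,z_0)$ of a cell
$\Pi/K\times D^n$, where $K=K(H,\alpha)$ and $(H,\alpha)\in\calr$. Define a $\Pi$-map from
the $n$-skeleton of $E$ to $\cone(\Pi/K)$ by
\[
(aK,z)\longmapsto[aK,\,1-|z|]
\]
on this cell, and by sending everything else to the apex. The cone contracts
equivariantly to its apex, so all its fixed point sets are contractible. By
Lemma~\ref{lem:lifting}~(ii), with $Z$ a point, our map extends to a $\Pi$-map
\[
\phi\colon E\to\cone(\Pi/K).
\]
Together with the projection $\Pi/K\to\Gamma/H$, $(\gamma,g)K\mapsto\gamma H$, it induces
a map $\overline{\phi}\colon E/G\to\cone(\Gamma/H)$.

By Definition~\ref{def:H}~(iii) there is a section $\sigma\colon U\to\Gamma$ over a
quasi-regular open neighborhood $U\subseteq\Gamma/H$ of $\gamma_0H$. Let
$\widetilde U\subseteq\Pi/K$ be the preimage of $U$, and define
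\[
t\colon\widetilde U\to G,\qquad
(\gamma,g)K\longmapsto\alpha\bigl(\sigma(\gamma H)^{-1}\gamma\bigr)\,g^{-1}.
\]
The right hand side is continuous in $(\gamma,g)$, and does not change when
$(\gamma,g)$ is replaced by $(\gamma h,g\alpha(h))$ for $h\in H$. The right action of
$g'\in G$ replaces $g$ by $(g')^{-1}g$. Hence $t$ is a well-defined $G$-map.

The open set $U\times(0,1]\subseteq\cone(\Gamma/H)$ is quasi-regular, since each of its
points has a closed neighborhood of the form $A\times[\epsilon,1]$ with $A\subseteq U$
and $\epsilon>0$. So $W=\overline{\phi}{}^{-1}(U\times(0,1])$ is a quasi-regular open
neighborhood of $p(e)$, and we have the $G$-map
\[
p^{-1}(W)\xrightarrow{\ \phi\ }\widetilde U\times(0,1]\longrightarrow\widetilde U
\xrightarrow{\ t\ }G.
\]
By Lemma~\ref{lem:criterion} the map $p$ is a bundle. It is an $\calr$-bundle by the
assumption on the isotropy groups. Finally, dividing by $G$ preserves pushouts and
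weak topologies and turns a cell $\Pi/K(H,\alpha)\times D^n$ into $\Gamma/H\times D^n$.
Thus $E/G$ is a $\Gamma$-$CW$-complex.
\end{proof}

\section{Fixed point sets and Serre fibrations}

Items (i), (ii) and (iv) of Condition~(H) are used only through the next lemma.

\begin{lemma}\label{lem:conjugation}
For $(H,\alpha)\in\calr$ the map $G\to\hom(H,G)$, $g\mapsto g\alpha g^{-1}$, is a Serre
fibration.
\end{lemma}

\begin{proof}
By (ii) the projection $G\to G/C_G(\alpha)$ has local sections $\sigma$, and these give
local trivializations $(u,c)\mapsto\sigma(u)c$. So it is a Serre fibration. By (iv) its
base is the conjugacy class of $\alpha$ in $\hom(H,G)$. By (i), applied to the
conjugates of $\alpha$, a homotopy which starts in this class stays in it.
\end{proof}

\begin{proposition}[Fixed point sets]\label{pro:fibration}
Let $q\colon P\to X$ be any bundle over any $\Gamma$-space. Let $(H,\alpha)\in\calr$ and
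$K=K(H,\alpha)$. Then $q$ restricts to a Serre fibration
\[
q^K\colon P^K\to X^H.
\]
In particular, a map $\chi\colon D^n\to X^H$ lifts to $P^K$ if the point $\chi(0)$ does.
\end{proposition}

\begin{proof}
Consider the map
\[
\rho\colon q^{-1}(X^H)\to\hom(H,G),\qquad e\mapsto\rho_e|_H.
\]
If $t$ is the $G$-coordinate of a local trivialization, then
$\rho_e(h)=t(e)^{-1}t(he)$. So $\rho$ is continuous by the exponential law. The
definitions give $\rho(eg)=g^{-1}\rho(e)g$ and $P^K=\rho^{-1}(\alpha)$.

Let $u\colon D^n\times I\to X^H$ be given, together with a lift to $P^K$ over
$D^n\times\{0\}$. Since $q$ is locally trivial, this lift extends to a lift
$v\colon D^n\times I\to P$ of $u$. The homotopy $\rho\circ v$ starts at the constant map
with value $\alpha$. By Lemma~\ref{lem:conjugation} there is
$\omega\colon D^n\times I\to G$, equal to $1$ on $D^n\times\{0\}$, with
$\rho\circ v=\omega\alpha\omega^{-1}$. The pointwise product $v\omega$ satisfies
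$\rho\circ(v\omega)=\alpha$, so it is the required lift to $P^K$.

For the last claim, lift the homotopy $(z,\tau)\mapsto\chi(\tau z)$, starting from a
constant map.
\end{proof}

\section{The universal bundle}

Let $E=E_{\calf(\calr)}(\Pi)$ be a \emph{classifying space for the family}
$\calf(\calr)$, i.e., a $\Pi$-$CW$-complex with isotropy groups in $\calf(\calr)$ such
that $E^K$ is weakly contractible for all $K\in\calf(\calr)$. Such a complex exists for
every family of subgroups; one attaches cells to kill the homotopy groups of the
fixed point sets, see~\cite[Theorem~1.9]{Lueck}. Put $B=E/G$ and let $p\colon E\to B$ be
the projection. In~\cite{LU} these spaces are called $E(\Gamma,G,\calr)$ and
$B(\Gamma,G,\calr)$.

\begin{theorem}[Classification of equivariant principal bundles]\label{the:main}
Let $\calr$ be a family of local representations satisfying Condition~(H). Then
$p\colon E\to B$ is an $\calr$-bundle over a $\Gamma$-$CW$-complex. For every
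$\Gamma$-$CW$-complex $X$ with which $\calr$ is compatible, there is a well-defined
bijection
\[
[X,B]^\Gamma\xrightarrow{\ \cong\ }\Bundle_{\Gamma,G,\calr}(X),\qquad[f]\mapsto[f^*p].
\]
\end{theorem}

\begin{proof}
The first claim follows from Proposition~\ref{pro:local_triviality}. For a $\Gamma$-map
$f\colon X\to B$ the local representation of $f^*p$ at $(x,y)$ is $\rho_y|_{\Gamma_x}$, so
$f^*p$ is an $\calr$-bundle by compatibility. It therefore suffices to fix an
$\calr$-bundle $q\colon P\to X$ and to show that its \emph{classifying maps}, i.e., the
$\Gamma$-maps $f\colon X\to B$ with $f^*p\cong q$, form exactly one $\Gamma$-homotopy class.

Let $\Pi$ act diagonally on $P\times E$ and put $M=(P\times E)/G$. Since $P\times E$ maps
to $P$, the projection $r\colon P\times E\to M$ is a bundle by
Lemma~\ref{lem:criterion}. Consider the $\Gamma$-map
\[
\pi=(\pi_X,\pi_B)\colon M\to X\times B,\qquad[e,y]\mapsto(q(e),p(y)).
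\]

\smallskip\noindent
\emph{Step 1. The classifying maps are the maps $\pi_B\circ s$, where $s$ runs through
the $\Gamma$-equivariant sections of $\pi_X$.}

We use Remark~\ref{rem:maps}. If $f$ is covered by a $\Pi$-map $\overline f\colon P\to E$,
then $(\id_P,\overline f)\colon P\to P\times E$ induces a section $s$ with
$\pi_B\circ s=f$. Conversely, given $s$, the total space of $s^*r$ has $\Pi$-maps to $P$
and to $E$ which cover $\id_X$ and $\pi_B\circ s$. Hence
$q\cong s^*r\cong(\pi_B\circ s)^*p$.

\smallskip\noindent
\emph{Step 2. For every isotropy group $H$ of $X$, the fibers of
$\pi_X^H\colon M^H\to X^H$ are weakly contractible.}

Let $x\in X^H$ and $e\in q^{-1}(x)$. Put $\alpha=\rho_e|_H$ and $K=K(H,\alpha)$. Then
$e\in P^K$, and $(H,\alpha)\in\calr$ by compatibility. The map $y\mapsto[e,y]$ is a
homeomorphism $E\to\pi_X^{-1}(x)$. Indeed, if $t\colon q^{-1}(W)\to G$ comes from a
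trivialization around $x$ with $t(e)=1$, the inverse is the restriction of the map
$\pi_X^{-1}(W)\to E$, $[e',y]\mapsto y\,t(e')^{-1}$. For $h\in H$ we have
\[
h[e,y]=[e\alpha(h),hy]=[e,hy\alpha(h)^{-1}].
\]
So $[e,y]$ lies in $M^H$ if and only if $y$ lies in $E^K$. The fiber of $\pi_X^H$ over
$x$ is thus homeomorphic to the weakly contractible space $E^K$.

\smallskip\noindent
\emph{Step 3. For every isotropy group $H$ of $X$, the map
$\pi^H\colon M^H\to X^H\times B^H$ is a Serre fibration, and hence so is $\pi_X^H$.}

Let $u\colon D^n\times I\to X^H\times B^H$ be given, together with a lift
$\chi\colon D^n\to M^H$ over $D^n\times\{0\}$. Write $\chi(0)=[e,y]$. By the proof of
Step~2 there is $(H,\alpha)\in\calr$ whose graph $K$ fixes $e$ and $y$. Consider
\[
P^K\times E^K\xrightarrow{\ r^K\ }M^H\xrightarrow{\ \pi^H\ }X^H\times B^H.
\]
By Proposition~\ref{pro:fibration} for $r$, the map $\chi$ lifts to $P^K\times E^K$. By
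the same proposition for $q$ and $p$, the composite $\pi^H\circ r^K=q^K\times p^K$ is a
Serre fibration. So the lift of $\chi$ extends to a lift
$v\colon D^n\times I\to P^K\times E^K$ of $u$. Then $r^K\circ v$ lifts $u$ and starts at
$\chi$.

\smallskip\noindent
\emph{Step 4. Conclusion.}

By Steps~2 and~3, Lemma~\ref{lem:lifting}~(ii) applies to $\pi_X$. For $\id_X$ and the
empty subcomplex, it shows that $\pi_X$ has an equivariant section. For the projection
$X\times I\to X$ and the subcomplex $X\times\{0,1\}$, it shows that any two such sections
are $\Gamma$-homotopic. By Step~1, classifying maps exist and any two are
$\Gamma$-homotopic.

Finally, let $f_\tau\colon X\to B$ be a $\Gamma$-homotopy which starts at a classifying
map $f_0=\pi_B\circ s_0$. By Step~3 and Lemma~\ref{lem:lifting}~(i), the homotopy
$(\id_X,f_\tau)\colon X\to X\times B$ lifts along $\pi$ to a $\Gamma$-homotopy $s_\tau$
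starting at $s_0$. Then $s_1$ is a section of $\pi_X$, so $f_1=\pi_B\circ s_1$ is a
classifying map.
\end{proof}

\begin{remark}[The hypotheses used]
The proof shows that Theorem~\ref{the:main} remains true if items (i), (ii) and (iv)
of Condition~(H) are replaced by the conclusion of Lemma~\ref{lem:conjugation}. It
never uses that $\calf(\calr)$ is closed under intersections.
\end{remark}

\section{Cell structures on total spaces}

Proposition~\ref{pro:local_triviality} is~\cite[Theorem~8.1~(ii)]{LU}. For completeness
we deduce from Proposition~\ref{pro:fibration} the two statements which we have
bypassed, namely~\cite[Theorems~8.1~(i) and~10.1]{LU}. In the first we pull back the
cells of the base, as is done there.

\begin{proposition}[Total spaces and cylinders]
Let $X$ be a $\Gamma$-$CW$-complex.
\begin{enumerate}
\item For an $\calr$-bundle $q\colon P\to X$, the subspaces $P_n=q^{-1}(X_n)$ make $P$ a
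$\Pi$-$CW$-complex with isotropy groups in $\calf(\calr)$;
\item For an $\calr$-bundle $q\colon P\to X\times I$ with restriction $q'\colon P'\to X$ to
$X\times\{0\}$, the inclusion of $P'$ extends to an isomorphism of bundles
$P'\times I\to P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The pullback of an identification along a bundle projection is an
identification, since locally it is the product of an identification with $\id_G$.
Applied to $\coprod_nX_n\to X$, this shows that $P$ has the weak topology with respect
to the $P_n$.

Let $\chi_i\colon D^n\to X^{H_i}$ correspond to the characteristic maps of the $n$-cells.
A point over $\chi_i(0)$ has an isotropy group $K_i=K(H_i,\alpha_i)\in\calf(\calr)$, and
Proposition~\ref{pro:fibration} gives a lift $v_i\colon D^n\to P^{K_i}$ of $\chi_i$. Pull
back the identification $X_{n-1}\amalg\coprod_i\Gamma\times D^n\to X_n$ along $q$. Over the
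$i$-th copy of $\Gamma\times D^n$, the map $(\gamma,z)\mapsto\gamma v_i(z)$ trivializes the
pulled back bundle. We obtain an identification
\[
P_{n-1}\amalg\coprod_i\Pi\times D^n\to P_n,\qquad(a,z)\mapsto a\cdot v_i(z).
\]
It factors through the space obtained from $P_{n-1}$ by attaching the cells
$\Pi/K_i\times D^n$ by means of the $v_i$. The induced identification from this space
to $P_n$ is bijective, because $v_i(z)$ has isotropy group exactly $K_i$ for $|z|<1$.
Hence it is a homeomorphism.

\smallskip\noindent
(ii) Regard $q$ as a $\Pi$-map, with $G$ acting trivially on $X\times I$. By (i),
Proposition~\ref{pro:fibration} and Lemma~\ref{lem:lifting}~(i), the map
$q'\times\id_I$ lifts to a $\Pi$-map $P'\times I\to P$ extending the inclusion. This is an
isomorphism by Remark~\ref{rem:maps}.
\end{proof}

\end{document}
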